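\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}

\title{Bounding the Picard Number of Gorenstein Fano $T$-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

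\begin{document}

\begin{abstract}
He and Nill have shown that the Picard number of a Gorenstein toric Fano variety is at most twice its dimension. We prove a linear bound for canonical Gorenstein Fano varieties $X$ with an action of a torus $T$ of complexity one, and more generally whenever the orbit space $Y$ is a Fano manifold whose effective divisors are all nef. This covers general arrangement varieties of every complexity, and $X$ need not be $\QQ$-factorial. We show that $\rho(X)\leq 6\dim X$, and that $\rho(X)\leq\rho(Y)+12\dim T$ regardless of the dimension of $X$. For actions which are free in codimension one, we obtain the sharp bound $\rho(X)\leq 2\dim X$.
\end{abstract}
\maketitle

\section{Introduction}
A $\QQ$-factorial Gorenstein toric Fano variety of dimension $n$ has Picard number at most $2n$, by a theorem of Casagrande \cite{casagrande}. Without $\QQ$-factoriality, the rank of the class group can be doubly exponential in $n$, see the discussion in \cite[\S1]{henill}. He and Nill nevertheless proved that the bound $2n$ on the Picard number survives \cite{henill}. This leads to the following problem, which to our knowledge is open even for smooth varieties.

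\begin{problem}\label{prob}
Is the Picard number of a canonical Gorenstein Fano variety bounded by a linear function of its dimension?
\end{problem}

The first varieties to consider after toric ones are \emph{$T$-varieties}, that is, normal varieties $X$ with an effective action of a torus $T$. The \emph{complexity} of the action is $\dim X-\dim T$. In positive complexity, the combinatorics of $X$ is spread over the divisors of a quotient variety. We work over $\CC$, and consider the following quotients.

\begin{defn}\label{def:orbit}
An \emph{orbit space} of a projective $T$-variety $X$ is a normal projective variety $Y$ with $\CC(Y)=\CC(X)^T$, such that every prime divisor of $X$ dominates either $Y$ or a prime divisor of $Y$. We say that $Y$ is \emph{of fiber type} if it is a Fano manifold (possibly a point) on which every effective divisor is nef.
\end{defn}

\noindent Rational homogeneous spaces and Fano manifolds of Picard number one are of fiber type. We answer Problem~\ref{prob} affirmatively for all $T$-varieties with an orbit space of fiber type. In particular, we answer it in complexity one. We do not solve the problem for arbitrary Fano varieties.

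\subsection{Main results}
In the next three statements, $X$ is a canonical Gorenstein Fano $T$-variety with an orbit space $Y$ of fiber type. No $\QQ$-factoriality is assumed.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{main:1}
We have $\rho(X)\leq 6\dim T+2\dim Y\leq 6\dim X$.
\end{mainthm}

In fact, the excess of $\rho(X)$ over $\rho(Y)$ is controlled by the torus alone.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{main:2}
We have $\rho(X)\leq\rho(Y)+12\dim T$.
\end{mainthm}

\noindent Both bounds have the correct order of growth. By Example~\ref{ex:quartic}, the constants $6$ and $12$ cannot be lowered below $2$ and $3$, respectively. We have not determined their optimal values, except under an additional hypothesis.

\begin{mainthm}[Theorem~\ref{thm:free}]\label{main:3}
If $T$ acts freely outside a closed subset of codimension at least two, then $\rho(X)\leq 2\dim X$. Equality occurs in every even dimension.
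\end{mainthm}

\subsection{Consequences and earlier work}
Suppose that the action has complexity one, and let $Y$ be the smooth projective curve with function field $\CC(X)^T$. It is automatically an orbit space. Since $X$ has rational singularities and $H^1(X,\cO_X)=0$, we have $Y=\PP^1$.

\begin{cor}
A canonical Gorenstein Fano variety of dimension $n$ with a torus action of complexity one has Picard number at most $6n-4$.
\end{cor}

The \emph{general arrangement varieties} of Hausen, Hische and Wrobel \cite{hhw} have a projective space as their maximal orbit quotient, and this quotient is an orbit space in our sense.

\begin{cor}
A canonical Gorenstein Fano general arrangement variety has Picard number at most $12\dim T+1$, whatever its dimension.
\end{cor}

Casagrande's bound has previously been extended to $\QQ$-factorial Gorenstein spherical Fano varieties by Gagliardi and Hofscheier \cite{gh}. Like toric varieties, these have a dense orbit and are described by a single polytope. In positive complexity there is instead one concave function for each divisor of $Y$. For complexity one, Ilten, Mishna and Trainor \cite{imt} bound the number of non-trivial functions by averaging them over pairs of opposite points and comparing the result with the degree of $-K_{\PP^1}$. Their bound depends on the moment polytope. We use a version of this comparison in which the average is taken over vertices, where all values are integers.

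Our count over a single point of $Y$ adapts methods from the toric case. Sorting divisors by their height over a vertex, and reaching those of height one along edges, goes back to \cite{nill,casagrande}. Replacing the set of all divisors by a basis of coordinates on Cartier divisors is due to Fujita \cite{fujita}. He and Nill \cite{henill} combine these ideas with Steinitz's theorem, and with the observation, which they attribute to Eikelberg, that each edge contributes one parameter. What we add is a way of controlling the functions attached to divisors of $Y$ which have no point in common.

\subsection{Outline of the article}
In \S\ref{sec:setup} we attach a divisorial polytope to $X$ and choose coordinates on its Cartier divisors. We relate vertices to fixed points in \S\ref{sec:fixed}. In \S\ref{sec:local} we bound the number of coordinates lying over one point of $Y$, and in \S\ref{sec:global} we deduce Main Theorems~\ref{main:1} and~\ref{main:2}. Main Theorem~\ref{main:3} and the examples are in \S\ref{sec:free}.

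\section{From Fano $T$-Varieties to Divisorial Polytopes}\label{sec:setup}
From now on, $X$ and $Y$ are as in the main theorems. We write
\[d=\dim T,\qquad c=\dim Y,\qquad b=\rho(Y).\]
The character lattice of $T$ is $M$, and its dual is $N$.

\subsection{The orbit space}
We use the following standard facts about a Fano manifold $Y$, see \cite{km}. Its cone of curves is rational polyhedral, and each extremal ray can be contracted. Nef $\QQ$-divisors are semiample, and numerical and $\QQ$-linear equivalence agree. If $\dim Y>0$, then $Y$ contains a curve of anticanonical degree at most $\dim Y+1$.

Fix extremal rays $R_1,\ldots,R_b$ which span $N_1(Y)$. Let $\varphi_i$ be the contraction of $R_i$, and let $f_i$ be the dimension of its general fiber. A prime divisor $P\subset Y$ is nef and numerically non-trivial, so it is positive on some $R_i$. Let $\Pi_i$ be the set of prime divisors for which $i$ is the smallest such index.

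\begin{lemma}\label{lem:base}
The following hold.
\begin{enumerate}
\item For each $i$ we have $f_i\geq1$, and $R_i$ contains a curve $C_i$ with $-K_Y\cdot C_i\leq f_i+1$.
\item We have $f_1+\cdots+f_b\leq c$.
\item If $S_i\subset\Pi_i$ and $|S_i|\leq f_i$ for all $i$, then the divisors in $S_1\cup\cdots\cup S_b$ have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
A big divisor on $Y$ is the sum of an ample and an effective $\QQ$-divisor, so it is ample. Hence no $\varphi_i$ is birational. The general fiber of $\varphi_i$ is a Fano manifold whose canonical class is the restriction of $K_Y$. This gives (1).

Part (2) is due to Wi\'sniewski \cite{wisniewski}, and we recall the argument. Let $Z_0$ be a point and set $Z_i=\varphi_i^{-1}(\varphi_i(Z_{i-1}))$. The kernel of $(\varphi_i)_*$ is spanned by $R_i$. By induction, every curve in $Z_i$ therefore has class in the span of $R_1,\ldots,R_i$. So $\varphi_i$ is finite on $Z_{i-1}$, and $\dim Z_i\geq\dim Z_{i-1}+f_i$.

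For (3) we use descending induction on $i$. Suppose that a point lies on all members of $S_{i+1}\cup\cdots\cup S_b$, and let $F$ be the fiber of $\varphi_i$ through it. These divisors meet the connected set $F$ and have degree zero on its curves, so they contain $F$. The members of $S_i$ are ample on $F$, and $\dim F\geq f_i\geq|S_i|$. They thus have a common point on $F$.
\end{proof}

\subsection{Invariant divisors}
The description in this subsection and the next is standard in the theory of $T$-varieties, see \cite{ah,ps,polarized,stability}. We include the arguments needed in our setting.

The variety $X$ is equivariantly birational to $T\times Y$. Its semi-invariant rational functions are the products $f\chi^u$, with $f\in\CC(Y)$ and $u\in M$. For an invariant prime divisor $D\subset X$, define $v_D\in N$ by $\langle v_D,u\rangle=\ord_D\chi^u$. We call $D$ \emph{horizontal} if it dominates $Y$, and then set $\mu_D=0$. Otherwise $D$ is \emph{vertical} and lies over a prime divisor $P\subset Y$. In this case $\ord_D$ restricts to $\mu_D\ord_P$ on $\CC(Y)$, for an integer $\mu_D\geq1$. Thus
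\begin{equation}\label{eq:ord}
\ord_D(f\chi^u)=\langle v_D,u\rangle+\mu_D\ord_Pf,
\end{equation}
where the last term is omitted if $D$ is horizontal. Since $D$ has a semi-invariant uniformizer, the vector $(v_D,\mu_D)$ is primitive. In particular, $v_D\neq0$ for horizontal $D$.

There are finitely many horizontal divisors, and finitely many divisors over each $P$. For all but finitely many $P$ there is exactly one divisor over $P$, with $(v_D,\mu_D)=(0,1)$. There is always at least one. Indeed, $P$ is semiample, so some non-constant $f\in\CC(Y)$ has poles only along $P$, and $f$ must have a pole on $X$.

Fix a non-zero rational top form $\eta$ on $Y$, and write $K_Y=\dv\eta=\sum a_PP$. Let $\omega$ be the product of $\eta$ with an invariant volume form on $T$. Being invariant, $\ord_D$ is the monomial valuation with weights $(v_D,\mu_D)$ on the characters and on a uniformizer of $P$. A logarithmic volume form has a simple pole along such a divisor. Hence
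\begin{equation}\label{eq:omega}
\ord_D\omega=\begin{cases}-1& D\text{ horizontal},\\ \mu_D(a_P+1)-1& D\text{ over }P.\end{cases}
\end{equation}

\subsection{The anticanonical polytope}
For $D$ over $P$ and $u\in M_\RR$, set
\[
\ell_D(u)=\frac{\langle v_D,u\rangle+1}{\mu_D}-1,\qquad
\psi_P(u)=\min_{D\text{ over }P}\ell_D(u),\qquad
\Psi(u)=-K_Y+\sum_P\psi_P(u)P.
\]
Each $\psi_P$ is concave with $\psi_P(0)\leq0$, and almost all of them vanish identically. The \emph{height} of an invariant prime divisor at $u$ is
\[
h_D(u)=\begin{cases}\langle v_D,u\rangle+1& D\text{ horizontal},\\
\mu_D\big(\ell_D(u)-\psi_P(u)\big)=\langle v_D,u\rangle+1-\mu_D\big(1+\psi_P(u)\big)& D\text{ over }P.\end{cases}
\]
We call $D$ \emph{active} at $u$ if $h_D(u)=0$. Over each $P$, at least one divisor is active. Finally, let
\[
\Box=\{u\in M_\RR\mid \Psi(u)\text{ is nef, and }h_D(u)\geq0\text{ for all horizontal }D\}.
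\]
All heights are non-negative on $\Box$. Let $q\geq1$ and $qu\in M$. By \eqref{eq:ord} and \eqref{eq:omega}, the expression
\begin{equation}\label{eq:section}
s=f\chi^{qu}\omega^{-q}
\end{equation}
is a global section of $-qK_X$ if and only if $\dv f+q\Psi(u)\geq0$ and all horizontal heights at $u$ are non-negative. We call $u$ the \emph{slope} of $s$. On $Y$, effective divisors are nef and nef divisors are semiample. So the slopes of non-zero sections are exactly the rational points of $\Box$.

\begin{lemma}\label{lem:origin}
The set $\Box$ is a rational polytope with the origin in its interior.
\end{lemma}

\begin{proof}
For a curve $C\subset Y$ we have $P\cdot C\geq0$ for all $P$, so $u\mapsto\Psi(u)\cdot C$ is concave and piecewise affine. Hence $\Box$ is a rational polyhedron. It is bounded because the anticanonical ring is finitely generated.

Let $v\in N$ be primitive, and let $G$ be the divisor over $X$ given by the monomial valuation with weights $(v,0)$. Choose a section $s$ as in \eqref{eq:section} which does not vanish along the center of $G$. The discrepancy of $G$ is $\frac1q\ord_G(s^{-1})=-\langle v,u\rangle-1$. Since $X$ is canonical, $\langle v,u\rangle<0$. Thus every non-zero $v\in N$ is negative somewhere on $\Box$.
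\end{proof}

\subsection{Coordinates on Cartier divisors}\label{sec:coords}
Let $V$ be the space of invariant $\QQ$-Cartier $\QQ$-divisors on $X$, modulo the span of the divisors of functions in $\CC(Y)$. There is an exact sequence $0\to M_\QQ\to V\to\Pic(X)_\QQ\to0$, so
\begin{equation}\label{eq:dimV}
\dim V=\rho(X)+d.
\end{equation}
Write $L_D$ for the coefficient of $D$ in a divisor $L$. Over each $P$, fix a divisor $D_P$ of largest multiplicity. It is active at the origin. By \eqref{eq:ord}, the formulas
\[
\lambda_D(L)=L_D\quad(D\text{ horizontal}),\qquad
\lambda_D(L)=\frac{L_D}{\mu_D}-\frac{L_{D_P}}{\mu_{D_P}}\quad(D\text{ over }P)
\]
define linear forms on $V$. Fix a set $B$ of invariant prime divisors such that the $\lambda_D$ with $D\in B$ are a basis for the span of all these forms. Note that no $D_P$ lies in $B$.

Let $H$ be the number of horizontal members of $B$, and let $k_P$ be the number of members over $P$. For a point $y\in Y$, set
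\[k(y)=\sum_{P\ni y}k_P.\]

\section{Vertices and Fixed Points}\label{sec:fixed}
Fix $y\in Y$. Let $\cD_y$ consist of the horizontal divisors, together with the vertical divisors over those $P$ which contain $y$. Let $\Sigma_y$ be the subdivision of $\Box$ induced by the concave function $\sum_{P\ni y}\psi_P$. For $u\in\Box$, let $Q(u)$ be the cell containing $u$ in its relative interior. A vector $m$ is parallel to $Q(u)$ exactly when, for small $\varepsilon>0$, the segment $[u-\varepsilon m,u+\varepsilon m]$ lies in $\Box$ and every $\psi_P$ with $P\ni y$ is affine on it.

\subsection{Closed orbits}
A section $s$ as in \eqref{eq:section} is \emph{adapted to $y$} if the support of $\dv f+q\Psi(u)$ misses $y$. By semiampleness, adapted sections exist for every rational slope $u\in\Box$. They satisfy $\ord_Ds=q\,h_D(u)$ for all $D\in\cD_y$.

Let $s$ be adapted to $y$. The open set $X_s=\{s\neq0\}$ is affine, say with coordinate ring $A$. It meets every member of $\cD_y$ which is active at $u$. In particular, it meets a divisor over each $P\ni y$, so $A^T\subset\cO_{Y,y}$. Evaluation at $y$ therefore defines a point of $\operatorname{Spec}A^T$. Let $O(s,y)$ be the unique closed orbit in the fiber of $X_s\to\operatorname{Spec}A^T$ over this point.

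\begin{lemma}\label{lem:orbit}
Let $s$ be adapted to $y$, with slope $u$.
\begin{enumerate}
\item Every $D\in\cD_y$ which is active at $u$ contains $O(s,y)$.
\item If a semi-invariant rational function of weight $m$ is a unit along $O(s,y)$, then $m$ is parallel to $Q(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\in A^T$ vanishes on $D$. Then either $g=0$, or $g$ vanishes on some $P\ni y$. In both cases $g(y)=0$. The image of the closed invariant set $D\cap X_s$ in $\operatorname{Spec}A^T$ is closed, so it contains the point defined by $y$. Thus $D$ meets the fiber over this point, and so contains its closed orbit.

For (2), restrict the function and its inverse to the closed orbit, and lift them to elements $a=g\chi^m$ and $a'=g'\chi^{-m}$ of $A$. For large $j$, both $s^ja$ and $s^ja'$ are global sections, so $u\pm\frac{m}{jq}\in\Box$. The invariant function $aa'$ takes the value $1$ at $y$. Let $D$ be an active divisor over some $P\ni y$. The orders of $a$ and $a'$ along $D$ are non-negative and sum to zero, so they vanish. By \eqref{eq:ord},
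\[\langle v_D,m\rangle/\mu_D=-\ord_Pg.\]
Hence all active $\ell_D$ over $P$ have the same derivative in the direction $m$, and $\psi_P$ is affine near $u$ in this direction.
\end{proof}

\subsection{Vertices of the subdivision}
\begin{prop}\label{prop:vertex}
There are linear maps $m_w:V\to M_\QQ$, one for each vertex $w$ of $\Sigma_y$, such that the following hold.
\begin{enumerate}
\item We have $w\in M$, and $\psi_P(w)\in\ZZ$ for all $P\ni y$. Hence $h_D(w)\in\ZZ$ for all $D\in\cD_y$.
\item For each invariant $\QQ$-Cartier divisor $L$ there are rational numbers $t_P$, for $P\ni y$, such that
\[L_D=\langle v_D,m_w(L)\rangle+\mu_Dt_P\]
for all $D\in\cD_y$ which are active at $w$.
\item If $[w,w']$ is an edge of $\Sigma_y$, then $m_w-m_{w'}$ takes values in the line $\QQ(w-w')$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an adapted section $s$ of slope $w$. By Lemma~\ref{lem:orbit}(2), the orbit $O(s,y)$ carries no function of non-zero weight, so it is a fixed point $x$. An invariant Cartier divisor $L$ has a semi-invariant local equation $g\chi^m$ at $x$. A semi-invariant unit at a fixed point has weight zero, so $m$ depends only on $L$. We set $m_w(L)=m$ and extend linearly. Part (2) follows from Lemma~\ref{lem:orbit}(1) and \eqref{eq:ord}, with $t_P=\ord_Pg$.

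Since $K_X$ is Cartier, $\cO(-K_X)$ has a generator $\sigma=g\chi^{u}\omega^{-1}$ at $x$, with $u\in M$. The function $s/\sigma^q$ is a unit at $x$, so $w=u$. An active divisor $D$ over $P\ni y$ contains $x$, so $\ord_D\sigma=0$. This says that $\psi_P(w)=\ell_D(w)=a_P-\ord_Pg$, proving (1).

For (3), let $s'$ and $x'$ be the section and fixed point chosen for $w'$. After taking powers, $s$ and $s'$ have the same degree $q$. Every $\psi_P$ with $P\ni y$ is affine on the edge, so $ss'$ is adapted to $y$, with slope $(w+w')/2$. The orbit $O=O(ss',y)$ lies in $X_s\cap X_{s'}$, and in both quotients it maps to the point defined by $y$. Its closure thus contains $x$ and $x'$. The semi-invariant local equations of $L$ at $x$ and at $x'$ are then both local equations along $O$. Their ratio is a unit along $O$ of weight $m_w(L)-m_{w'}(L)$, and Lemma~\ref{lem:orbit}(2) applies.
\end{proof}

\subsection{Vertices of the polytope}
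A vertex $w$ of $\Box$ is a vertex of $\Sigma_y$ for every $y$. So $\Psi(w)$ is an integral divisor, and all heights at $w$ are integers. These vertices allow us to compare different points of $Y$.

\begin{prop}\label{prop:corner}
Let $w$ be a vertex of $\Box$. Then $m_w$ does not depend on $y$. For each invariant $\QQ$-Cartier divisor $L$, there is a unique $\QQ$-divisor $\Theta_w(L)=\sum t_PP$ on $Y$ such that
\[L_D=\langle v_D,m_w(L)\rangle+\mu_Dt_P\]
for every invariant prime divisor $D$ which is active at $w$. If $C\subset Y$ is a curve with $\Psi(w)\cdot C=0$, then $\Theta_w(L)\cdot C=0$.
\end{prop}

\begin{proof}
Let $s$ be any non-zero section of slope $w$. The weights of $A=\cO(X_s)$ lie in the pointed cone generated by $\Box-w$. Hence the fixed locus of $X_s$ is isomorphic to $\operatorname{Spec}A^T$, which is non-empty and irreducible. For two such sections $s$ and $s'$ the fixed loci meet, as one sees by considering $ss'$. The weight of a local equation of $L$ is locally constant on the fixed locus, so $m_w$ is independent of all choices. The existence and uniqueness of $\Theta_w(L)$ now follow from Proposition~\ref{prop:vertex}(2).

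For the last claim we may assume that $L$ is Cartier. Let $s$ have slope $w$ and be adapted to some point of $C$. The effective divisor $\dv f+q\Psi(w)$ does not contain $C$ and has degree zero on it. So $s$ is adapted to every $y\in C$. The functions in $A^T$ are then regular along $C$, and hence constant on $C$. It follows that the fixed point $O(s,y)$ is the same for all $y\in C$. If $g\chi^m$ is a local equation of $L$ at this point, then $t_P=\ord_Pg$ for every $P$ meeting $C$. Thus $\Theta_w(L)-\dv g$ is disjoint from $C$.
\end{proof}

\section{Bounds over a Single Point}\label{sec:local}
\subsection{Overview}
In this section we bound $H$ and $k(y)$ in terms of $d$. At a vertex $w$, the coordinates of height zero are determined by $m_w$. Those of height one are determined by the maps $m_{w'}$ at a few neighboring vertices. On average, those of greater height are no more numerous than those of height zero.

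We use Steinitz's theorem in the following form: any set of vectors which generates $\RR^l$ as a convex cone contains at most $2l$ vectors which do so.

\subsection{Main result}
\begin{thm}\label{thm:local}
For every $y\in Y$, we have $k(y)\leq3d$ and $H+2k(y)\leq6d$. If all vertical divisors have multiplicity one, then $k(y)\leq d$.
\end{thm}

\begin{proof}
Let $Q=Q(0)$ and $B_y=B\cap\cD_y$, so that $|B_y|=H+k(y)$. For $D\in\cD_y$, the function $h_D$ is affine and non-negative on $Q$, with
\begin{equation}\label{eq:center}
h_D(0)=1\quad(D\text{ horizontal}),\qquad h_D(0)=1-\frac{\mu_D}{\mu_{D_P}}<1\quad(D\text{ over }P).
\end{equation}
In particular, each $D_P$ with $P\ni y$ is active on all of $Q$. By Proposition~\ref{prop:vertex}(2), we obtain the following.
\begin{quote}
$(*)$ Let $D\in B_y$ be active at a vertex $w$ of $\Sigma_y$. If $D$ is horizontal, or if $w\in Q$, then $\lambda_D$ factors through $m_w$.
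\end{quote}
The forms $\lambda_D$ with $D\in B_y$ are linearly independent. So for each vertex $w$ of $Q$,
\begin{equation}\label{eq:zero}
\#\{D\in B_y\mid h_D(w)=0\}\leq d.
\end{equation}
If all multiplicities are one, then all vertical members of $B_y$ are active on $Q$, and the last claim of the theorem follows.

Fix a vertex $w$ of $Q$. The vector $-w$ lies in the tangent cone of $Q$ at $w$. By Carath\'eodory's theorem, it is a combination with positive coefficients of linearly independent vectors $w_1-w,\ldots,w_e-w$, where each $[w,w_i]$ is an edge of $Q$. Here $e=e(w)\leq d$, and $e=0$ if $w=0$.

Let $D\in B_y$ be vertical with $h_D(w)=1$. By \eqref{eq:center}, $h_D$ decreases in the direction $-w$. So $h_D(w_i)<1$ for some $i$, and by integrality $h_D(w_i)=0$. The map $(m_w,m_{w_1},\ldots,m_{w_e})$ has rank at most $d+e$, by Proposition~\ref{prop:vertex}(3). Using $(*)$, we conclude that
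\begin{equation}\label{eq:vert}
\#\{D\in B_y\text{ vertical}\mid h_D(w)\leq1\}\leq d+e(w).
\end{equation}

Next, let $\Lambda$ be the span of the vectors $w_i-w$. The edges of $\Sigma_y$ at $w$ generate the tangent cone of $\Box$ at $w$. By Lemma~\ref{lem:origin}, this cone contains $-w\in\Lambda$ in its interior, so it maps onto $M_\RR/\Lambda$. By Steinitz's theorem, we can select at most $2(d-e)$ of these edges whose directions generate $M_\RR/\Lambda$ as a cone.

Let $D\in B_y$ be horizontal with $h_D(w)=1$, that is, $\langle v_D,w\rangle=0$. Then either $v_D$ is negative on some $w_i-w$, or it vanishes on $\Lambda$. In the second case it is negative on one of the selected edges, because $v_D\neq0$. In both cases, integrality shows that $D$ is active at the other end of the edge. Each edge raises the rank by at most one, so
\begin{equation}\label{eq:all}
\#\{D\in B_y\mid h_D(w)\leq1\}\leq d+e+2(d-e)=3d-e(w).
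\end{equation}

Finally, choose a probability distribution on the vertices $w$ of $Q$ with $\EE[w]=0$. For $D\in B_y$, the random variable $h_D(w)$ is a non-negative integer with mean $h_D(0)\leq1$. Hence $\Pr[h_D\geq2]\leq\Pr[h_D=0]$, or equivalently
\[1\leq\Pr[h_D\leq1]+\Pr[h_D=0].\]
We sum this first over the vertical members of $B_y$, and then over all members. By \eqref{eq:zero}, \eqref{eq:vert} and \eqref{eq:all},
\[k(y)\leq2d+\EE[e],\qquad H+k(y)\leq4d-\EE[e].\]
The first inequality gives $k(y)\leq3d$, and the sum of the two gives $H+2k(y)\leq6d$.
\end{proof}

\section{Bounds on the Picard Number}\label{sec:global}
The divisors $P$ with $k_P>0$ need not have a point in common. We now show that one well-chosen point of $Y$ still controls the Picard number.

\begin{prop}\label{prop:global}
There is a point $y\in Y$ such that
\[\rho(X)\leq 2c+H+2k(y)\qquad\text{and}\qquad\rho(X)\leq b+H+4k(y).\]
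\end{prop}

\begin{proof}
Let $B_P$ consist of $D_P$ and the $k_P$ members of $B$ over $P$. For a vertex $w$ of $\Box$, set
\[
n_P(w)=\min\big\{k_P,\ \#\{D\in B_P\mid h_D(w)>0\}\big\},\qquad r(w)=\#\{i\mid\Psi(w)\cdot C_i>0\},
\]
where $C_1,\ldots,C_b$ are the curves from Lemma~\ref{lem:base}.

\begin{step}
Count parameters at one vertex.
\end{step}
\noindent We claim that for every vertex $w$ of $\Box$,
\begin{equation}\label{eq:count}
\rho(X)\leq r(w)+H+\sum_Pn_P(w).
\end{equation}
Let $V'\subset V$ be the subspace on which $m_w$ vanishes and $\Theta_w$ is numerically trivial. The curves $C_i$ span $N_1(Y)$, so Proposition~\ref{prop:corner} shows that $V'$ has codimension at most $d+r(w)$. By \eqref{eq:dimV}, $\dim V'\geq\rho(X)-r(w)$.

For $f\in\CC(Y)$ we have $\Theta_w(\dv f)=\dv f$. Hence each class in $V'$ has a unique representative $L$ with $\Theta_w(L)=0$. This representative satisfies $L_D=0$ for all $D$ active at $w$. We impose on $L$ the following linear conditions:
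\begin{itemize}
\item $L_D=0$ for the horizontal members of $B$;
\item for each $P$, either $\lambda_D(L)=0$ for the $k_P$ members of $B$ over $P$, or $L_D=0$ for the inactive members of $B_P$, whichever list is shorter.
\end{itemize}
These are $H+\sum n_P(w)$ conditions. They imply $\lambda_D(L)=0$ for all $D\in B$, and hence for all $D$. So $L$ has no horizontal component, and $L_D/\mu_D$ is the same for all $D$ over a given $P$. One of these $D$ is active, so $L=0$. This proves \eqref{eq:count}.

\begin{step}
Average over the vertices.
\end{step}
\noindent Choose a probability distribution on the vertices of $\Box$ with $\EE[w]=0$, and set
\[\gamma_P=-\EE[\psi_P(w)],\qquad\gamma_P'=\min\{\gamma_P,1\}.\]
By concavity, $\gamma_P\geq-\psi_P(0)\geq0$. Suppose that $\gamma_P\leq1$ and that $D$ lies over $P$. Since $h_D(w)$ is a non-negative integer,
\[\Pr[h_D(w)>0]\leq\EE[h_D(w)]=1-\mu_D(1-\gamma_P)\leq\gamma_P.\]
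Thus $\EE[n_P]\leq\gamma_P'(k_P+1)$. This also holds for $\gamma_P>1$, because $n_P\leq k_P$. Since $n_P=0$ when $k_P=0$, Inequality~\eqref{eq:count} yields
\begin{equation}\label{eq:avg}
\rho(X)\leq\EE[r]+H+\sum_P\gamma_P'k_P+\sum_{k_P>0}\gamma_P'.
\end{equation}

\begin{step}
Compare with the anticanonical class of $Y$.
\end{step}
\noindent By the definition of $\Psi$, we have $-K_Y=\EE[\Psi(w)]+\sum\gamma_PP$. Each $\Psi(w)$ and each $P$ is a nef Cartier divisor. Intersecting with $C_i$ gives
\begin{equation}\label{eq:budget}
\Pr[\Psi(w)\cdot C_i>0]+\sum_{P\in\Pi_i}\gamma_P\leq f_i+1\leq 2f_i.
\end{equation}
Summing over $i$ and using Lemma~\ref{lem:base}(2), we find
\begin{equation}\label{eq:total}
\EE[r]+\sum_P\gamma_P\leq2c.
\end{equation}

\begin{step}
Choose the point $y$.
\end{step}
\noindent Among the $P\in\Pi_i$ with $k_P>0$, let $S_i$ consist of $f_i$ divisors with the largest values of $k_P$, or of all of them if there are fewer. The numbers $\gamma_P'$ with $P\in\Pi_i$ lie in $[0,1]$, and by \eqref{eq:budget} their sum is at most $2f_i$. So $\sum_{P\in\Pi_i}\gamma_P'k_P$ is at most the sum of the $2f_i$ largest values of $k_P$ on $\Pi_i$. This in turn is at most $2\sum_{P\in S_i}k_P$. By Lemma~\ref{lem:base}(3), some point $y$ lies on all members of all the $S_i$. For this point,
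\begin{equation}\label{eq:point}
\sum_P\gamma_P'k_P\leq2k(y).
\end{equation}

The first inequality of the proposition follows from \eqref{eq:avg}, \eqref{eq:total} and \eqref{eq:point}. For the second, note that $r\leq b$, and that the last sum in \eqref{eq:avg} is at most $\sum\gamma_P'k_P$.
\end{proof}

Main Theorems~\ref{main:1} and~\ref{main:2} now follow.

\begin{thm}\label{thm:main}
Let $X$ be a canonical Gorenstein Fano $T$-variety with an orbit space $Y$ of fiber type. Then
\[\rho(X)\leq6\dim T+2\dim Y\qquad\text{and}\qquad\rho(X)\leq\rho(Y)+12\dim T.\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:local} gives $H+2k(y)\leq6d$ and $H+4k(y)\leq6d+2k(y)\leq12d$. Apply Proposition~\ref{prop:global}.
\end{proof}

\section{Actions Which Are Free in Codimension One}\label{sec:free}
\begin{thm}\label{thm:free}
In the situation of Theorem~\ref{thm:main}, suppose that $T$ acts freely outside a closed subset of codimension at least two. Then $\rho(X)\leq2\dim X$. This bound is attained in every even dimension.
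\end{thm}

\begin{proof}
Let $D$ be an invariant prime divisor. The torus acts effectively on $D$, so every $u\in M$ is the weight of a non-zero semi-invariant rational function on $D$. On an invariant affine chart, this function lifts to a semi-invariant function of order zero along $D$. By \eqref{eq:ord}, it follows that $v_D\in\mu_DN$. Since $(v_D,\mu_D)$ is primitive, $\mu_D=1$.

Thus $H=0$, and $k(y)\leq d$ for all $y$ by Theorem~\ref{thm:local}. Proposition~\ref{prop:global} gives $\rho(X)\leq2c+2d$. Sharpness is shown by the next example.
\end{proof}

\begin{ex}\label{ex:quartic}
Let $\CC^*$ act on the second factor of $\PP^1\times\PP^1$. Blow up two points on each of the two fixed sections, lying in four distinct fibers. The strict transforms $\Gamma_0$ and $\Gamma_\infty$ of the sections are $(-2)$-curves. We have $-K\sim\Gamma_0+\Gamma_\infty+2F$, where $F$ is a fiber. This divisor is nef and big, and it is trivial only on $\Gamma_0$ and $\Gamma_\infty$.

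Contracting these two curves gives a quartic del Pezzo surface $S$ with two $A_1$ singularities and $\rho(S)=4$. The action on $S$ is free outside finitely many points. Now let $X=S^d$, with $T=(\CC^*)^d$ and orbit space $Y=(\PP^1)^d$. Then
\[\rho(X)=4d=2\dim X=\rho(Y)+3\dim T.\]
\end{ex}

\begin{ex}
The Gorenstein hypothesis is necessary, since toric log del Pezzo surfaces have unbounded Picard number. The condition on divisors in Definition~\ref{def:orbit} is necessary for Main Theorem~\ref{main:2}. Indeed, let $\CC^*$ act on one factor of $(\PP^1)^n$. The field of invariants is the function field of $\PP^{n-1}$, while the Picard number is $n$.
\end{ex}

The theorem of He and Nill and Theorem~\ref{thm:free} give the same bound in two opposite situations. In the first, all invariant divisors are horizontal, and in the second none are. Our methods leave the following open.

\begin{question}
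Does $\rho(X)\leq2\dim X$ hold for every canonical Gorenstein Fano $T$-variety with an orbit space of fiber type?
\end{question}

\end{document}
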